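\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathbf N}\def\Z{\mathbf Z}\def\R{\mathbf R}
\def\G{\Gamma}\def\cC{\mathcal C}

\title{Effective uniformization and irrational valuations for the Semple-Nash modification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez P\'erez and Teissier proved that iterated Semple-Nash modifications uniformize the monomial valuations of maximal rank on a toric variety. We make this theorem effective in every dimension and extend it to valuations with irrational weights. For surfaces our results are optimal up to a constant in the exponent. The largest number of steps needed for generators of size $q$ is $q^{\Theta(\log q)}$. A valuation of irrational slope $\alpha$ is uniformized on every toric surface if, for some $c>2$, the inequality $|\alpha-p/q|<q^{-c\log_2q}$ has infinitely many solutions. This is false for small $c>0$.
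\end{abstract}

\section*{Introduction}

Semple \cite{S} asked whether singularities are resolved by repeatedly replacing each point by the limits of nearby tangent spaces. On a toric variety in characteristic zero this operation is the blowing-up of the logarithmic jacobian ideal (\cite{GS} in the normal case, \cite{GT} and \cite{GM} in general). That blowing-up is defined in any characteristic, and we iterate it without normalizing. A valuation is \emph{uniformized in $n$ steps} if its center on the $n$-th blowing-up is a non-singular point.

The main theorem of \cite{GT} says that every monomial valuation of maximal rank is uniformized. It gives no bound on the number of steps. Duarte \cite{Du} treated surfaces, with an explicit bound, and left open exactly the valuations of irrational slope. Some hypothesis on the valuation is necessary, since Castillo, Duarte, Leyton-\'Alvarez and Liendo have found toric varieties of every dimension $\geq3$ which are never resolved (\cite{C4}, \cite{C3}).

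We prove three results.
\begin{enumerate}
\item[A.] In dimension $d$, a monomial valuation of maximal rank is uniformized in a number of steps bounded by a tower of $2d$ exponentials in the size $q$ of the generators. So are all real weights in an explicit region near it (Theorem \ref{A}).
\item[B.] For surfaces, the largest number of steps needed by such a valuation lies between $q^{c\log q}$ and $q^{2\log_2q+O(1)}$, with $c>0$ (Theorems \ref{Bup} and \ref{Blow}). In contrast, the bound of Grigoriev and Milman \cite{GM} for the normalized process is polynomial.
\item[C.] An irrational slope satisfying the condition of the abstract is uniformized on every toric surface (Theorem \ref{Cup}). On the other hand, there is a toric surface with a valuation which satisfies that condition for a smaller $c>0$ and is never uniformized (Theorem \ref{Clow}). In particular, a Liouville slope need not be uniformized.
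\end{enumerate}

Part I contains the upper bounds. The use of degrees with respect to the part of a basis which has already stabilized comes from \cite{GT}. The comparison with Euclidean division comes from \cite{GM} and \cite{Du}. Part II contains the examples.

\bigskip
\centerline{\textbf{Part I: Uniformization}}

\section{The charts which contain the center}

Let $M$ be a lattice of rank $d$ with dual $N$, and let $\G$ be a finitely generated subsemigroup with $\Z\G=M$. We write $\langle G\rangle$ for the semigroup generated by $G$.

Let $B\subset\G$ consist of $d$ linearly independent elements. A \emph{follower} of a vector $g$ is a vector $g-b$, where $b\in B$ and the coordinate of $g$ at $b$ is not zero. Let $\G^B\supset\G$ be generated by $B$ and the followers of the elements of $\G$. A non-zero coordinate of a sum comes from one of the summands, so
\begin{equation}\label{foll}
\G\subset\langle G\rangle\ \Longrightarrow\ \G^B\subset\langle B,\ \text{followers of the elements of }G\rangle .
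\end{equation}

Fix a total order on the group $M$ for which $\G\geq0$. The \emph{minimal basis} $b_1<\dots<b_d$ of $\G$ is defined by letting $b_i$ be the least element of $\G$ outside the span of $b_1,\dots,b_{i-1}$.

\begin{lemma}\label{greedy}
We have $\G^B\geq0$ if and only if $B$ is the minimal basis.
\end{lemma}
\begin{proof}
Number $B$ increasingly. An element lies outside the span of $b_1,\dots,b_{i-1}$ exactly when it has a non-zero coordinate at some $b_l$ with $l\geq i$. Thus both conditions say that all such elements of $\G$ are $\geq b_i$, for each $i$.
\end{proof}

Put $\G_0=\G$ and $\G_{n+1}=\G_n^{B_n}$, where $B_n$ is the minimal basis of $\G_n$. We use two facts from \cite[\S\S11--12]{GT}. First, $\G_n$ defines the chart of the $n$-th blowing-up which contains the center of the monomial valuation given by the order. Second, $\G_{n+1}=\G_n$ if and only if $\G_n$ is regular, that is, generated by $B_n$.

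Starting from finitely many generators $G_0$ of $\G$, let $G_{n+1}$ consist of $B_n$ and the non-zero followers of the elements of $G_n$. Then $G_n$ generates $\G_n$ and contains $B_n$. Each element of $G_n$ ends a \emph{chain} $g_0,\dots,g_n$, in which $g_{l+1}$ is a follower of $g_l$, or else $g_{l+1}=g_l\in B_l$. Norms at most double at each step. The $i$-th element of $B_n$ is non-increasing in $n$.

\section{An effective theorem in every dimension}

Let $\nu_1,\dots,\nu_d$ be a basis of $N$, and order $M$ lexicographically by these coordinates. These are the orders given by the monomial valuations of maximal rank. In this section $O(1)$ depends only on $d$.

Put $K_j=\bigcap_{i\leq j}\ker\nu_i$. Say that $\G_n$ has property $(P_j)$ if the coordinates of its elements at the vectors of $B_n\setminus K_j$ lie in $\N$. Property $(P_0)$ is empty, and $(P_d)$ is regularity.

\begin{proposition}\label{level}
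Suppose that $\G_0$ has $(P_{j-1})$ and that the coordinates $\nu_i$ of $G_0$ are at most $Q\geq2$ in absolute value. Then $\G_n$ has $(P_j)$ for some $n\leq\exp(Q^{O(1)})$.
\end{proposition}
\begin{proof}
Put $\nu=\nu_j$, and let $V$ be the span of $B_0\cap K_{j-1}$. The coordinates at $B_0\setminus V$ define a \emph{degree} $m(\gamma)\in\N^e$. By Cramer's rule the total degree $|m|$ is at most $p=Q^{O(1)}$ on $G_0$.

By induction on $n$, degrees lie in $\N^e$ and do not increase along chains. Moreover $B_n$ consists of a basis of $V$, on which $0\leq\nu\leq Q$, and of the least elements $u_1^n,\dots,u_e^n$ whose degrees are the unit vectors. Put
\[
v_n(\gamma)=\gamma-\textstyle\sum_i m_i(\gamma)u_i^n\in V,\qquad s_i^n=u_i^n-u_i^{n+1}\in\G_{n+2}\cap V .
\]
From $\gamma\in\G_n$ we may subtract the current $u_i$ exactly $m_i(\gamma)$ times for each $i$, one subtraction per step, in any order and with pauses. We call the result a \emph{descent} of $\gamma$. It lies in $V$ and in the current semigroup, so $\nu\geq0$ on it.

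\emph{Growth.} Let $n\geq p$ and consider the last $p$ steps of a chain ending at $u_i^{n+1}$. At most $p-1$ of them lower the degree. Keep those, replace one other step, at time $l$, by the subtraction of $u_i^l$, and omit the rest. This is a descent, and $\nu(u_i^l)\geq\nu(u_i^n)$. Hence
\[
0\leq\nu(s_i^n)\leq pQ\qquad(n\geq p).
\]
It follows that $\nu\leq K(n+1)$ on the descents without pauses of the elements of $G_n$, where $K=\exp(Q^{O(1)})$.

\emph{A quiet interval.} The sum of $\nu$ over $B_n\cap V$ is a non-increasing integer in $[0,dQ]$. So for any $K'\geq2$ it is constant on an interval $[n_0,n_1]$ with $p\leq n_0\leq pK'^{dQ}$ and $n_1=K'n_0$. We take $K'=KQ^{O(1)}$ large enough for the uses below. On this interval the span $V'$ of $\G_n\cap K_j$ is constant.

Let $n_0\leq n\leq n_1-2$. Expanding a determinant gives a bijection $\pi\colon B_n\cap V\to B_{n+1}\cap V$ such that each $b$ has a non-zero coordinate at $\pi(b)$. The elements $b-\pi(b)\in\G_{n+2}$ have $\nu\geq0$, and these values sum to zero. So they lie in $V'$. Thus the non-zero classes of $B_n\cap V$ form a fixed basis of $V/V'$ for $n_0\leq n<n_1$.

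Subtracting at each step a basis vector with $\nu\geq1$, we obtain by induction on $\nu(\gamma)$:
\begin{equation}\label{quiet}
\gamma\in\G_n\cap V,\ \ n_0\leq n<n_1-\nu(\gamma)\ \Longrightarrow\ \gamma\text{ has coordinates in $\N$ in this basis.}
\end{equation}

\emph{Negative coordinates disappear.} Fix a vector of this basis, and let $c_n(\gamma)$ be the corresponding coordinate of $v_n(\gamma)$. We only consider times $n_0\leq n\leq n_0+Q^{O(1)}$. Then (\ref{quiet}) applies to the $s_i^n$ and to the descents without pauses of the elements of $G_n$. In particular $c_{n_0}$ takes integer values $\geq-p^3Q$ on $G_{n_0}$. Along a chain, $c_n(g_n)$ drops by at most $1$ per step, and once it is non-negative it stays so.

Let $g\in G_n$ have degree $m$, with $c_n(g)<0$. Let $t_i\leq\infty$ be the least $t$ for which $u_i^n-u_i^{n+t}$ has a positive coordinate at our vector. Form the descent which subtracts the $u_i$ in order of increasing $t_i$. Its coordinate is non-negative. So the subtraction made at some time $n+l$, with $l<|m|$, uses an index with $t_i\leq l$. All earlier subtractions then do so too. Therefore $\sum_{t_i\leq l}m_i\geq l+1$, and
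\[
c_{n+l}(g)\geq c_n(g)+l+1 .
\]
Consequently a chain with negative coordinate gains at least $1$ within $p$ steps, unless its degree changes meanwhile. Its degree changes at most $p$ times, with a loss of at most $p$ each time. After $Q^{O(1)}$ steps all chains have non-negative coordinates, which is $(P_j)$.
\end{proof}

Write $\exp_k$ for the $k$-th iterate of the exponential.

\begin{theorem}\label{A}
Let $\G\geq0$ be generated by vectors with $|\nu_i|\leq q$ for all $i$, where $q\geq2$. Put $E=\exp_{2d}(q^{C_d})$, where $C_d$ is a suitable constant depending only on $d$. Then $\G_n$ is regular for $n\geq E$. Moreover, every monomial valuation with weight
\[
w=t_1\nu_1+\dots+t_d\nu_d,\qquad t_i\geq2E\,t_{i+1}\ \ (1\leq i<d),\quad t_d>0,
\]
is uniformized in $\lceil E\rceil$ steps.
\end{theorem}
\begin{proof}
Apply Proposition \ref{level} $d$ times. Each application replaces $Q$ by at most $\exp_2(Q^{O(1)})$. We reach a regular semigroup whose basis is lexicographically positive and has coordinates at most $E$ in absolute value. The form $w$ is non-negative on this basis, so its center lies in this non-singular chart.
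\end{proof}

\begin{remark}
Suppose that $w$ satisfies $t_i\geq\exp_{2d+1}(H)\,t_{i+1}>0$ for bases of $N$ of arbitrarily large height $H$. Then $w$ is uniformized on every toric variety with lattice $M$ on which it has a center. Such weights form a residual set, so they include valuations of rank one and rational rank $d$.
\end{remark}

\section{Toric surfaces}

Now $d=2$ and $B_n=\{a_n<b_n\}$. Let $w\neq0$ be a real linear form which is non-negative on the positive elements of $M$. We call $w(g)$ the weight of $g$. Put $y_n=w(b_n)>0$ and $W=\max_{G_0}w$. All weights on $G_n$ lie in $[0,W]$. Choose a linear form $h$ independent of $w$, and let $H_n$ be the maximum of $|h|$ on $G_0\cup\dots\cup G_n$.

\begin{proposition}\label{height}
With $\rho=2W/y_n$ we have $H_{n+1}\leq H_0\,\rho^{\,2\log_2\rho+O(1)}$, where the implied constant is absolute.
\end{proposition}
\begin{proof}
Let $[m,m']$ be an interval on which $y_n>Y/2$, where $Y=y_m$, and put $R=\lceil2W/Y\rceil$. We show that
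\begin{equation}\label{epoch}
H_{m'+1}=O(R^4H_m).
\end{equation}
This suffices. Indeed, $[0,n]$ splits into at most $\log_2\rho$ such intervals, and $Y$ is at least halved from each to the next. The product of the corresponding numbers $R$ is at most $\rho^{\frac12\log_2\rho+O(1)}$.

Call a vector \emph{small} if its weight is at most $Y/2$. For $n\in[m,m']$ the small elements of $\G_n$ lie on $\R a_n$. A chain subtracts vectors which are not small fewer than $R$ times.

Suppose that $a_m$ is not small. While $B_n=B_m$ we then have $H_n\leq RH_m$. If $B_{n+1}\neq B_n$, either $a_{n+1}$ is small, or an element of $B_n\setminus B_{n+1}$ has a small non-zero follower in $G_{n+2}$. So in all cases we may assume that $a=a_{n_0}$ is small for some $n_0\in[m,m'-1]$ with $H_{n_0}\leq4RH_m$. Put $b=b_{n_0}$.

From $n_0$ to $m'$, the vector $a_n$ stays on $\R a$. The element $b_n-b_{n+1}\in\G_{n+2}$ is small, so $b_n\in b+\R a$ for $n_0\leq n<m'$. We consider only these $n$. Let $\lambda$ be the coordinate at $b$ in the basis $a,b$. Put $e=\pm(h-\frac{h(b)}{w(b)}w)$, with the sign chosen so that $e(a)>0$. Then $|e|\leq K:=(R+1)H_{n_0}$ on $G_{n_0}$. Both $e(a_n)>0$ and $e(b_n)\leq0$ are non-increasing, and
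\[
e\leq K+R|e(b_n)|\quad\text{on }G_n .
\]
It is enough to prove that $|e|=O(R^2K)$ on $G_n$. If $m'-1-n_0<R$, then $e\geq-(R+1)K$ on $G_n$ and we are done.

Otherwise $\lambda$ takes values in $\{0,\dots,R-1\}$ on $G_{n_0}$. Indeed, from a vector with any other value we could subtract $b_n$ at $R$ consecutive steps, and reach a negative weight. The same then holds on each $G_n$. Put
\[
\varphi_n(g)=\lambda(g)e(b_n)-e(g),\qquad D_n=\max(0,\max_{G_n}\varphi_n).
\]
Subtracting $b_n$ does not change $\varphi_n$. Subtracting $a_n$ adds $e(a_n)$ to it, and is allowed only if $\varphi_n\neq0$.

Let $n$ be $n_0$ or a time at which $b_n$ has just changed. Suppose that $b_n=\dots=b_{n'-1}$, and put $\alpha=e(a_n)$. Take $g\in G_{n'}$ with $\varphi_n(g)>0$. Let $g_l$, $l\geq n$, be the first term of its chain with $\varphi_n>0$. Then $\varphi_n(g_l)\leq D_n$ or $\varphi_n(g_l)<\alpha$. Subtracting $b_n$ from $g_l$ exactly $\lambda(g_l)-1$ times gives an element off $\R a$ which is less than $b_n$. Hence $n'-l\leq\lambda(g_l)-1$. So the chain makes at most $\lambda(g)-1$ subtractions along $\R a$ after $g_l$, and
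\begin{equation}\label{defect}
\varphi_n(g)\leq\varphi_n(g_l)+(\lambda(g)-1)\alpha .
\end{equation}

Suppose now that $b_{n'}\neq b_n$, and put $\sigma=e(b_n)-e(b_{n'})=\varphi_n(b_{n'})$. Then $\varphi_{n'}=\varphi_n-\sigma\lambda$.
\begin{itemize}
\item If $\sigma\geq\alpha$, then (\ref{defect}) for $g=b_{n'}$ gives $\sigma\leq D_n$. For general $g$ it then gives $D_{n'}+\sigma\leq D_n$.
\item If $\sigma<\alpha$, then (\ref{defect}) gives $D_{n'}+\sigma\leq D_n+R\alpha$. Also $e(a_{n'+1})\leq\sigma<\alpha$, so this case occurs at most twice for each value of $\alpha$.
\end{itemize}
Three successive distinct values $\alpha>\alpha'>\alpha''$ of $e(a_n)$ satisfy $\alpha''\leq\alpha-\alpha'$, because $a_l-a_{l+1}\in\G_{l+2}$. Hence the distinct values have sum at most $4K$. We conclude that $D_n+|e(b_n)|\leq9RK$ after each change of $b_n$. By (\ref{defect}), $\varphi_n\leq10RK$ on $G_n$ at all times. Thus $|e|=O(R^2K)$, which proves (\ref{epoch}).
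\end{proof}

\begin{theorem}\label{Bup}
If $d=2$, the valuation of maximal rank of Theorem \ref{A} is uniformized in at most $q^{2\log_2q+O(1)}$ steps.
\end{theorem}
\begin{proof}
Take $w=\nu_1$ and $h=\nu_2$. Then $y_n\geq1$ and $W\leq q$. So all the $G_n$ lie in a box containing $q^{2\log_2q+O(1)}$ lattice points. The semigroups $\G_n$ increase strictly until they are regular.
\end{proof}

\begin{theorem}\label{Cup}
Let $w\colon M\to\R$ be injective, with $M$ of rank two. Suppose that for some $c>2$ there are infinitely many $m\in M$ with
\begin{equation}\label{dioph}
|w(m)|\leq\|m\|^{-c\log_2\|m\|}.
\end{equation}
Then the monomial valuation of weight $w$ is uniformized on every toric surface with lattice $M$ on which it has a center.
\end{theorem}
\begin{proof}
Suppose that no $\G_n$ is regular. Then $y_n\to0$, for otherwise Proposition \ref{height} would confine the $G_n$ to a finite set.

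Let $m$ satisfy (\ref{dioph}), with $q=\|m\|$ large. For a constant $c_0$ we have
\[
\det(m,g)=c_0\bigl(w(m)h(g)-h(m)w(g)\bigr).
\]
Fix a small $\varepsilon>0$ independent of $m$, and choose $n$ with $y_n\geq\varepsilon/q>y_{n+1}$. Then $H_{n+1}\leq q^{2\log_2q+O(1)}$. So $|\det(m,g)|<1$ for both $g=a_{n+1}$ and $g=b_{n+1}$. These two integers vanish, which is impossible since $a_{n+1}$ and $b_{n+1}$ are independent.
\end{proof}

\bigskip
\centerline{\textbf{Part II: Optimality for surfaces}}
\medskip

In this Part $d=2$ and we choose the pairs $B_n\subset\G_n$ freely. By Lemma \ref{greedy}, if all the resulting semigroups are non-negative for some order, then our pairs are the minimal bases for that order. So inequalities need only be checked at the end of a construction.

Section 4 describes the moves that we use. Section 5 shows that $j$ generators, each of which enlarges the lattice spanned by the preceding ones, make coordinates grow by a factor $e^{cj^2}$. Section 6 shows that the process can build such a configuration by itself, with $j$ proportional to the logarithm of the current size.

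\section{Elementary moves}

Let $Z\subset\G$ be a finitely generated semigroup on a half-line, let $0\neq a\in Z$ and $b\in\G\setminus\R a$, and let $\cC\subset M$ be finite. We say that $\G$ has \emph{type} $(Z,a;b,\cC)_J$ if
\[
\G\subset\langle Z,\ b,\ c+i(b-a)\ :\ c\in\cC,\ 0\leq i\leq J\rangle .
\]
We omit $Z$ when $Z=\N a$. The set $\{b\}\cup\cC$ is the \emph{list}. Its members need not lie in $\G$. Put $Z'=\langle a,\ z-a:0\neq z\in Z\rangle$.

\begin{lemma}[subtraction of $x$]\label{sub}
Let $x\in\G\setminus\R a$ be a member of the list. Then $\G^{\{a,x\}}$ has type $(Z',a;x,\cC')_{J'}$, where $\cC'$ consists of the $y-x$ for the other members $y$. Here $J'=J+1$ if $x=b$, and $J'=2$ otherwise. If $y\in\G\setminus\R a$, then $y-x$ lies in the new semigroup.
\end{lemma}
\begin{proof}
Use (\ref{foll}). The case $x=b$ is immediate. Otherwise put $\delta=b-a$ and $\delta'=x-a$. The followers of $x+i\delta$ are $i\delta$ and $i\delta+\delta'$. Those of $y+i\delta$ are $y-x+i\delta$ and $y-x+i\delta+\delta'$. Finally $\delta=(b-x)+\delta'$ and $\delta+\delta'=(b-x)+2\delta'$.
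\end{proof}

As long as we only subtract one of two given members from the other, every other member loses exactly what the sum of those two loses.

For coprime $p,q>0$ put $Z_0=\langle pv,qv\rangle$. Let $m_iv$ be the least non-zero element of $Z_i$, and let $Z_{i+1}=Z_i'$, taken with respect to $m_iv$. The \emph{multiplicities} $m_i$ are the smaller numbers in the subtractive Euclidean algorithm of $(p,q)$. For $i\geq p+q$ we have $Z_i=\N v$.

\begin{lemma}\label{stall}
Let $\G$ have type $(Z_0,m_0v;b,\cC)_J$. Let $g\in\cC\cap\G$ and $0\leq r<t$, with $J=0$ if $r>0$. Assume that
\[
g-(m_0+\dots+m_{i-1})v\notin\R b\ \ (0\leq i\leq r),\qquad g-ib\notin\R v\ \ (0\leq i\leq t+1).
\]
Put $g^*=g-(m_0+\dots+m_{r-1})v-(t-r)b$. Use the pairs $\{m_iv,b\}$ for $0\leq i<t$, and then $\{m_tv,g^*\}$.

The result has type $(Z_{t+1},m_tv;g^*,\cC')_1$. The set $\cC'$ consists of the $y-g$ for $y\in\cC\setminus\{g\}$, and of the following elements of the new semigroup:
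\[
b-g^*,\qquad b-m_rv,\qquad m_{r-1}v-b\ \ (\text{only if }r>0).
\]
If $r=0$, $y\in\G$ and $y-ib\notin\R v$ for $0\leq i\leq t$, then $y-g$ also lies in the new semigroup.
\end{lemma}
\begin{proof}
After $t$ steps, the generators given by (\ref{foll}) are $Z_t$, $b$, and vectors $(y-g)+g^*+\theta$ with $y\in\cC$. Here $\theta$ is a sum of terms $m_iv-b$ with $i<r$ and $b-m_iv$ with $r\leq i<t$. Each such term is $m_{r-1}v-b$ or $b-m_rv$ plus an element of $Z_{t+1}$, since $(m_i-m_{i+1})v\in Z_{i+2}$. One more use of (\ref{foll}) gives the type.

The hypotheses allow us to obtain $g^*$, $g^*+b-m_rv$ and, if $r>0$, $g^*+m_{r-1}v-b$ as iterated followers of $g$. We do so by subtracting $m_iv$ during the first $r$, $r+1$ or $r-1$ steps, and $b$ afterwards. None of them lies on $\R v$, so $g^*$ can be subtracted from them. The last assertion is proved in the same way.
\end{proof}

Suppose that $Z=\N v$, and let $\deg$ be a non-zero multiple of $\det(v,\cdot)$. Two members $x,y\in\G$ of the list form a \emph{Euclidean pair of size $n$} if their degrees have opposite signs and
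\[
|\deg y|\,x+|\deg x|\,y=nv,\qquad n>0 .
\]
Subtracting one from the other gives a Euclidean pair of the same size. The absolute degree of the modified member becomes the sum of the two absolute degrees.

\begin{lemma}\label{reset}
Suppose that at least two subtractions turn a Euclidean pair $(x,y)$ into $(A,B)$, the last vector subtracted being $B$. Suppose that a linear form $\ell$ satisfies $\ell(v)=\ell(B)=1$ and $\ell(A)>0$. Put $\delta=B-v$ and $f=2v-A-B$.

Then we may use the pair $\{A,A+\delta\}$. The new semigroup contains $\delta,A,f$. It is contained in the semigroup generated by these and the $c'=c-x-y+v$, where $c$ runs over the other members of the original list.

If the current member $c'+A+\delta$ lies in the semigroup and not on $\R A$, then $c'$ lies in the new semigroup. If it lies in the semigroup and on $\R A$, both conclusions hold with $c'+\delta$ in place of $c'$.
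\end{lemma}
\begin{proof}
Write $\rho_AA+\rho_BB=nv$, with $\rho_A=|\deg B|<\rho_B=|\deg A|$. Applying $\ell$ gives $n>\rho_B$. Hence $\delta\notin\R A$ and $A-v\notin\R B$.

After any subtraction, the sum of the pair minus $v$ lies in the semigroup, as a follower of the member just modified. So $A+\delta$ lies in the current semigroup, and $A+2B-v$ lay in the previous one. The latter is not on $\R B$, so $A+2\delta$ lies in the current semigroup too.

For the new pair, $\delta$ is a follower of $A+2\delta$ and $f$ is a follower of $v$. By (\ref{foll}), all the other generators are obtained from $0$, $A$, $f$ or some $c'$ by adding multiples of $\delta$. If $c'+A+\delta\in\R A$, then $c'$ itself does not occur among these followers, while $c'+\delta$ does.
\end{proof}

We use an elementary sieve. Exclude one residue class modulo each prime dividing an integer $\leq n^C$. Then, for fixed $C,\eta>0$ and large $n$, any $n^\eta$ consecutive integers contain one which is not excluded. This follows by inclusion and exclusion, since the integer has $n^{o(1)}$ divisors.

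\begin{lemma}\label{passage}
Let $L$ be a lattice and $\deg\colon L\to\Z$ a surjection with kernel $\Z v$. Let $x,y\in L$ be a Euclidean pair of large size $n\geq(k+k')^3$, where $k,k'$ are their absolute degrees, assumed coprime. Then subtractions followed by Lemma \ref{reset} lead to a type $(\langle pv',qv'\rangle,\min(p,q)v';b',\cC')_0$ with these properties.
\begin{enumerate}
\item[i.] We have $2p+q=n$, and the Euclidean algorithm of $(p,q)$ passes through $\{k,k'\}$.
\item[ii.] The vectors $v',b'$ form a basis of $L$ whose cone contains $x$ and $y$, and $v=b'+(p+q)v'$.
\item[iii.] The coordinate $\ell$ at $b'$ satisfies $\ell(x),\ell(y)\geq3$. The coordinate at $v'$ is $(p+q)\ell\pm\deg$.
\end{enumerate}
Given a vector $g$ with $\deg g\in\frac13\Z\setminus\Z$, we can also require $\ell(g)\notin\Z$.
\end{lemma}
\begin{proof}
The integral forms with $\ell(v)=1$ are the $\ell_0+s\deg$, $s\in\Z$. At least $n^{1/3}$ consecutive values of $s$ give $\ell(x),\ell(y)\geq3$. A prime dividing both numbers divides $n$, and does so for at most one class of $s$. The condition on $g$ excludes at most one class modulo $3$. Fix a class modulo $3$ avoiding both obstructions and apply the sieve. This makes $\ell(x)$ and $\ell(y)$ coprime.

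Run the Euclidean algorithm on these two numbers until $\ell(A)=\ell(B)=1$, and apply Lemma \ref{reset}. The vectors $\delta$ and $f$ lie in $\ker\ell$. Their degrees have the same sign, and absolute values $p=|\deg B|$ and $q=|\deg A|-|\deg B|$. These are the absolute degrees of the pair before the last subtraction. So $\delta=pv'$ and $f=qv'$, where $v'$ generates $L\cap\ker\ell$ and has degree $\pm1$. Take $b'=A$. The assertions follow from $v=A+\delta+f$, $B=v+\delta$ and $x,y\in\langle A,B\rangle$.
\end{proof}

\section{Staircases}

\begin{definition}
A type $(a;b,\cC)_J$ is a \emph{staircase of length $j$} if there are a lattice $\Lambda\subset M$ containing $a$ and $b$, a surjection $\nu\colon\Lambda\to\Z$ with kernel $\Z a$, and members $g_1,\dots,g_j\in\cC\cap\G\cap\Lambda$ such that
\begin{gather*}
\nu(b)=3^j,\qquad \nu(g_i)\in3^{i-1}\Z\setminus3^i\Z,\\
g_j\succeq10(a+b),\qquad g_{i-1}\succeq4g_i,\qquad c\succeq4g_1\ \text{ for the other }c\in\cC .
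\end{gather*}
Here $x\succeq y$ means that $x-y$ lies in the real cone spanned by $a$ and $b$.
\end{definition}

\begin{lemma}\label{pop}
Write $g_j=\kappa a+\lambda b$. Subtractions lead to a type $(a;b',\cC')_3$, where $b'=b/3-\kappa a$ or $b'=b/3-2\kappa a$. The members of $\cC'$ are the $c-S$, for $c\in\cC\setminus\{g_j\}$ and one vector $S$. For the new cone they satisfy
\[
S\succeq0,\qquad c-S\succeq6\lambda(\kappa a+b').
\]
If $j\geq2$, the new type is a staircase of length $j-1$.
\end{lemma}
\begin{proof}
We have $\lambda\in\frac13\Z\setminus\Z$ and $3\kappa\in\Z$. Subtracting $b$ exactly $\lfloor\lambda\rfloor$ times turns $g_j$ into $x=\kappa a+\theta b$, with $\theta\in\{1/3,2/3\}$.
\begin{itemize}
\item If $\theta=1/3$, subtract $x$ twice and then $b'=b-2x$ once.
\item If $\theta=2/3$, subtract $x$ once and then $b'=b-x$ twice.
\end{itemize}
In both cases $x$ becomes $3\kappa a$, and $J\leq3$. This member can be dropped, since $3\kappa a+i(b'-a)\in\langle a,b'\rangle$ for $i\leq3$.

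The sum $S$ of the subtracted vectors satisfies $0\preceq S\preceq g_j+b$ for the new cone, which contains the old one. Hence
\[
c-S\succeq3g_j-b\succeq2\lambda b\succeq6\lambda(\kappa a+b').
\]
Subtracting $S\succeq0$ from both $c$ and $c'$ preserves an inequality $c\succeq4c'$. All the subtracted vectors have $\nu\in3^{j-1}\Z$. So the $g_i$ with $i<j$ keep their conditions on $\nu$, and stay in the semigroup.
\end{proof}

After $s$ applications of the lemma, every remaining member of $\cC$ therefore has coordinate at least $6^s$ at $b$, and at least
\begin{equation}\label{amp}
6^{s(s+1)/2}
\end{equation}
at $a$.

\begin{theorem}\label{Blow}
There is $c>0$ such that, for all large $q$, some semigroup as in Theorem \ref{Bup} needs at least $q^{c\log q}$ steps.
\end{theorem}
\begin{proof}
Order $\Z^2$ lexicographically, and put $u=(30\cdot3^j,20)$. Let $\G$ be generated by
\[
a=(0,2),\quad b=(3^j,0),\quad g_i=5^{j-i}u+(3^{i-1},0)\ \ (1\leq i\leq j),\quad g_0=5^ju+(0,1).
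\]
The coordinates are at most $31\cdot15^j$. This is a staircase of length $j$ for $\Lambda=\Z\times2\Z$.

Apply Lemma \ref{pop} $j$ times. We obtain a basis $a,b$ of $\Lambda$, and the semigroup is contained in
\[
U_s=\langle a,\ b,\ \kappa a+\lambda b\ :\ \lambda\in\N,\ \kappa\in\tfrac12+\Z,\ \kappa\geq s\rangle,\qquad s=6^{j(j+1)/2}-3 .
\]
For $s>0$ this semigroup is non-negative, and by (\ref{foll}) the pair $\{a,b\}$ takes us from $U_s$ into $U_{s-1}$. So $\{a,b\}$ remains the minimal basis for at least $s-1$ steps. It is not a basis of $\Z^2$, so none of these semigroups is regular.
\end{proof}

\section{A valuation which is never uniformized}

A staircase of length $2$ has \emph{size} $n$ if $g_2=(n/3)a+\lambda b$ for some $\lambda$, and $a,b,g_1,g_2$ have norm at most $n^2$. All constants in this section are absolute.

\begin{proposition}\label{round}
There is $\eta>0$ with the following property. From a staircase of length $2$ and large size $n$, one can reach a staircase of length $j=\lfloor\eta\log n\rfloor$. Its vectors $a',b',g_1',\dots,g_j'$ have norm $n^{O(1)}$, and $a'\notin\R a$.
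\end{proposition}
\begin{proof}
Define $F_0=1$, $F_1=100$ and $F_{i+1}=100F_i+F_{i-1}$. Put $d_0=2$ and $d_i=\max(2,\lceil j2^{i-j}\rceil)$ for $1\leq i\leq j$. Thus $d_i\leq2d_{i-1}$, $d_j=j$, and $I:=d_0+\dots+d_j=O(j)$. Put
\begin{gather*}
\alpha_i=F_{d_i+\dots+d_j}\ \ (1\leq i\leq j),\qquad \alpha_{j+1}=1,\qquad X=100^{j-2},\\
\mu=(2F_{I+1})^3,\qquad k=11\mu+1,\qquad k'=10\mu+1 .
\end{gather*}
Since $\mu=e^{O(j)}$, we can choose $\eta$ so that all quantities $\mu^{O(1)}$ below are less than $n^{1/4}$.

\smallskip
\emph{Step 1: a first application of Lemma \ref{passage}.}
Take $L=\nu^{-1}(3\Z)$ and $\deg=\nu/3$. Then $\deg b=3$ and $\deg g_1\in\frac13\Z\setminus\Z$. So $g_1$ stays in the semigroup when we subtract elements of $L$.

Subtracting $b$ from $g_2$ gives a member $x=(n/3)a+\theta b$, with $\theta\in\{1/3,2/3\}$.
\begin{itemize}
\item If $\theta=2/3$, subtract $b$ once more. We get the pair $(b,\ x-b)$.
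\item If $\theta=1/3$, subtract $x$, then $b-x$, then $2x-b$. We get the pair $(b-na,\ 2x-b)$.
\end{itemize}
Either pair is Euclidean of size $n$, with degrees $3$ and $-1$. The Euclidean algorithm of $(k+k',k)$ passes through $\{\mu,1\}$, hence through $\{3,1\}$. So further subtractions give absolute degrees $k+k'$ and $k$. Apply Lemma \ref{passage} with $\ell(g_1)\notin\Z$. We obtain a basis $v_1,b_1$ of $L$ whose cone contains $a$ and $b$, and numbers $p,q$.

The member $g_1$ has become $g=u+a$, where $u=g_1-g_2-b\succeq2g_2$ for the cone of $a,b$. Since $\ell(a)=1$ and $\ell(b)\geq3$, we have $0\leq\deg u\leq\ell(u)$ and $\ell(u)\geq2n/3$. So the coordinate of $g$ at $v_1$ is at least $(p+q-1)\ell(u)\geq n^2/4$. In particular the exceptional case of Lemma \ref{reset} does not occur for $g$.

\smallskip
\emph{Step 2: a second application.}
The multiplicities of $(p,q)$ include consecutive terms $m_{r-1}=k$ and $m_r=k'$. Apply Lemma \ref{stall} to $g$ with this $r$ and with an integer $t\geq n$ to be chosen later. The hypotheses hold, because $m_0+\dots+m_{r-1}\leq n$ and $\ell(g)\notin\Z$. Now $Z=\N v_1$, and the list contains
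\[
g^*,\qquad b_1-g^*,\qquad z=b_1-k'v_1,\qquad z'=kv_1-b_1 .
\]
The pair $(z,z')$ is Euclidean of size $\mu$, with degrees $\pm1$. Bring its absolute degrees to $F_{I+1}$ and $F_I$, and apply Lemma \ref{passage}. We obtain a basis $v,x_0$ of $L$ whose cone contains $z$ and $z'$, and numbers $p_0,q_0$. These data do not depend on $t$. The changes of basis between $(v_1,b_1)$ and $(v,x_0)$ have entries $\mu^{O(1)}$, and both coordinates of $b_1$ in the new basis are positive.

The member $g^*$ has become
\[
y_0=g^*-(\mu-1)v_1=y^\circ-tb_1,
\]
where $y^\circ$ does not depend on $t$. From now on $\deg$ denotes three times the coordinate at $x_0$, so that $\deg y_0\in\Z$. We exclude $O(\mu)$ values of $t$, to ensure that $y_0$ lies in the semigroup, that $y_0\notin\R x_0$, and that $|\deg y_0|\geq1000\mu$.

\smallskip
\emph{Step 3: shrinking the lattice.}
Count time from the end of Step 2. The multiplicities of $(p_0,q_0)$ end with $F_I,\dots,F_1$, each taken at least $100$ times, followed by $1$. Let $\alpha_0\geq F_I$ be the first multiplicity. For $1\leq i\leq j+1$ let $T_i$ be the first time with multiplicity $\alpha_i$. Then $200\leq T_1<\mu$ and $T_{i+1}-T_i=100d_i$.

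Put $\tau_0=0$ and $\tau_1=T_1+3$. For $i\geq2$ we shall choose $\tau_i\in T_i+\{3,4,5\}$. Put $L_i=\tau_{i+1}-\tau_i-3$. Thus $L_0<\mu$, and $195\leq L_i<100d_i$ for $i\geq1$.

Period $i$, for $0\leq i\leq j$, runs from $\tau_i$ to $\tau_{i+1}$. It starts with two members $x_i,y_i$. First subtract $x_i$ for $L_i$ steps, and then subtract $A_i=y_i-L_ix_i$. This is Lemma \ref{stall} with $r=0$, preceded by one use of Lemma \ref{sub} if $i\geq1$. The list now contains $A_i$, $x_i-A_i$ and the new member
\[
P_i=x_i-\alpha_iv .
\]
Next subtract $P_i$ twice. The multiplicity is $\alpha_{i+1}$ from time $\tau_{i+1}-3$ to time $\tau_{i+1}+1$, so Lemma \ref{sub} applies there. Put
\begin{equation}\label{period}
\{x_{i+1},y_{i+1}\}=\{A_i-2P_i,\ x_i-A_i-2P_i\},\quad\text{so that}\quad x_{i+1}+y_{i+1}+3P_i=\alpha_iv .
\end{equation}
The degrees of these two vectors are
\[
\deg y_i-(L_i+2)\deg x_i\quad\text{and}\quad(L_i-1)\deg x_i-\deg y_i .
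\]
By induction they have opposite signs, and the ratio of their absolute values lies in $[1/2,2]$. For the same reason none of the intermediate vectors lies on $\R v$. We shall see in Step 4 that $y_i\notin\R x_i$.

Let $D_i=\gcd(\deg x_i,\deg y_i)$. Then $D_0\in\{1,3\}$ and $D_{i+1}\in\{D_i,3D_i\}$. For $1\leq i\leq j$, label the pair so that $3D_i\nmid\deg x_i$. Then choose $\tau_{i+1}$, that is, $L_i$ modulo $3$, so that $D_{i+1}=3D_i$. These choices depend only on $t$ modulo $3^{j+3}$. We fix this class of $t$.

Let $\Lambda_i$ be the lattice generated by $v,x_i,y_i$. For $1\leq i\leq j$ we have
\[
\Lambda_i=\Lambda_{i+1}+\Z P_i,\qquad 3P_i\in\Lambda_{i+1},\qquad D_{i+1}\nmid\deg P_i .
\]
So $\Lambda_1/\Lambda_{j+1}$ is cyclic of order $3^j$. The later transforms of $P_i$ lie in $\Lambda_i\setminus\Lambda_{i+1}$ and have non-zero degree, so they stay in the semigroup. Write $(x,y)=(x_{j+1},y_{j+1})$.

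\begin{claim}\label{weights}
Assign weights with $w(v)=1$, $w(x),w(y)>0$ and $w(x+y)\leq6X$, and compute the earlier weights from (\ref{period}). Then all $w(x_i),w(y_i)$ are positive. For $0\leq i\leq j$,
\[
w(x_{i+1}+y_{i+1})\leq\frac{\alpha_i}{15},\qquad 0.31\,\alpha_i\leq w(P_i)\leq\frac{\alpha_i}3,\qquad w(y_i)<(L_i+1)w(x_i).
\]
\end{claim}
\noindent\emph{Proof of the claim.}
We use descending induction. The first inequality holds for $i=j$, since $\alpha_j\geq100^j$. For any $i$ it implies the second by (\ref{period}). It follows that $0<w(A_i)<w(x_i)\leq\frac43\alpha_i$, which gives the third. For $i\geq1$ we then get
\[
w(x_i+y_i)\leq135\,d_i\alpha_i\leq270\,d_{i-1}100^{-d_{i-1}}\alpha_{i-1}\leq\alpha_{i-1}/15.\qquad\Box
\]

\smallskip
\emph{Step 4: the choice of $t$.}
Let $\beta^*,\theta^*$ be the weights of $x_0,y_0$ computed in the claim from $w(x)=w(y)=3X/2$. They are positive and $\mu^{O(1)}$. Let $w_\beta$ be the linear form with $w_\beta(v)=1$ and $w_\beta(x_0)=\beta$.

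As combinations of $v,x_0,y_0$, the vectors $x$ and $y$ have coefficients at most $2\mu^2$ in absolute value at $x_0$. Hence
\begin{equation}\label{target}
|\beta-\beta^*|\leq\mu^{-3},\ \ w_\beta(y_0)=\theta^*\ \Longrightarrow\ w_\beta(x),\,w_\beta(y)\in[X,2X].
\end{equation}
Write $y^\circ-\theta^*v=\kappa^\circ v_1+\lambda^\circ b_1$. By Step 1, $\kappa^\circ\geq n^2/5$ and $\lambda^\circ\geq-\mu^{O(1)}$. The equation $w_\beta(y_0)=\theta^*$ reads
\[
t=\kappa^\circ\,\frac{w_\beta(v_1)}{w_\beta(b_1)}+\lambda^\circ .
\]
The fraction lies between $1/k$ and $1/k'$. Its derivative in $\beta$ is $\pm w_\beta(b_1)^{-2}$, of absolute value at least $\mu^{-O(1)}$. So as $\beta$ varies in (\ref{target}), $t$ covers an interval of length at least $n$, contained in $[n,n^{O(1)}]$. We choose in it an integer $t$ in the fixed class which was not excluded in Step 2.

For the corresponding $w_\beta$, the vectors $x_i,y_i$ with $i\geq1$ have positive weights and degrees of opposite signs. So they are independent, as required in Step 3. Moreover $(x,y)$ is a Euclidean pair, whose size $n'$ satisfies
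\begin{equation}\label{size}
X\leq\frac{n'}{|\deg x|+|\deg y|}\leq2X .
\end{equation}
The ratio of the absolute degrees is at most $2$. So \emph{every} linear form with $w(x),w(y)>0$ has $w(v)>0$, and satisfies the hypotheses of Claim \ref{weights} once normalized by $w(v)=1$.

\smallskip
\emph{Step 5: the new staircase.}
We now have $Z=\N v$. Rescale $\det$ so that $\Lambda_{j+1}$ has covolume one, and put $\deg=\det(v,\cdot)$.

For a prime $\pi\neq3$, the vectors $x$ and $y-v$ cannot both lie in $\pi\Lambda_1$, since $v$ would then generate $\Lambda_1/\pi\Lambda_1$. Exchanging $x$ and $y$ if necessary, the same holds for $\pi=3$. Otherwise $\Lambda_{j+1}\subset3\Lambda_1$, although the quotient $\Lambda_1/\Lambda_{j+1}$ is cyclic. Also $\det(x,y-v)\neq0$ by (\ref{size}). The sieve therefore gives an integer $1\leq s\leq X/10$ such that
\[
a'=y-sx-v\quad\text{is primitive in }\Lambda_1 .
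\]

Let $\ell$ be the form with $\ell(a')=0$ and $\ell(v)=1$. By (\ref{size}), $\ell(x)\geq(X-1)/(s+1)\geq3$. Let $\nu\colon\Lambda_1\to\Z$ be the surjection which is a positive multiple of $\ell$. Since $a'\in\Lambda_{j+1}$, we have $\Lambda_i=\nu^{-1}(3^{i-1}\Z)$.

Subtract $x$ exactly $s$ times, obtaining $B=a'+v$. Then subtract $B$ exactly $\lfloor\ell(x)\rfloor$ times, obtaining $A$ with $0\leq\ell(A)<1$. Put $\rho_A=|\deg B|>1$ and $\rho_B=|\deg A|\geq3\rho_A$. The vectors $a',A,v$ generate $\Lambda_{j+1}$. So $\nu(v)=3^j\rho_A$ and $\gcd(\nu(A),\nu(v))=3^j$. In particular $\ell(A)>0$.

Lemma \ref{reset} gives a type $(a';A,\{f\}\cup\cC')_0$, where $v=a'+A+f$. Run the Euclidean algorithm on $\nu(A)$ and $\nu(f)$ until the two members are $b'$ and $b'+ea'$, with $\nu(b')=3^j$ and $e\in\N$. Then subtract $b'$. There are at most $\rho_A-1$ subtractions in all, so now $J\leq\rho_A$. On the other hand,
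\[
e=|\det(A,f)|=|2\rho_B-\rho_A\ell(A)-\rho_B|>\rho_B-\rho_A\geq J .
\]
So the member $ea'$ can be dropped from the list.

Let $g_i'$ be the member coming from $P_i$, for $1\leq i\leq j$. It lies in the semigroup and in $\Lambda_i\setminus\Lambda_{i+1}$. All these vectors, and $a',b'$, have norm $n^{O(1)}$ by construction.

\smallskip
\emph{Step 6: the inequalities.}
The cone of $a',b'$ contains $x$ and $y$. Take any $w$ which is positive on $a'$ and $b'$, normalized by $w(v)=1$. Claim \ref{weights} applies to it.

By (\ref{period}) and Step 5, the total weight subtracted from time $\tau_i$ onwards is at most $w(x_i+y_i)$. So the member coming from $P_i$ has weight in $[0.24\,\alpha_i,\ \alpha_i/3]$, for $0\leq i\leq j$. We have $\alpha_{i-1}\geq10^4\alpha_i$ and $w(a'+b')\leq w(v)=1$. This gives the required inequalities for the $g_i'$ and for the member coming from $P_0$.

It remains to treat $b_1-g^*$ and the old members $c\succeq4g_1$. Put $\omega=w(v_1)$, so that $\omega\geq w(x_0)$ and $\omega\geq\alpha_0$. We have
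\[
w(y_0)\leq\mu\omega,\qquad w(g^*)\leq2\mu\omega,\qquad w(g_1)\geq w(a)\geq w(b_1)>10\mu\omega .
\]
Just after Lemma \ref{stall} in Step 2, the members in question are $b_1-g^*$ and $c-g_1$. They have weight at least $8\mu\omega$. Later they lose at most $(\mu-1)\omega+w(x_0+y_0)\leq2\mu\omega$. So their final weight exceeds $\alpha_0\geq4w(g_1')$. We have obtained a staircase of length $j$.

Finally, $\ell$ is positive on $x$ and $y$. By the claim it is positive on $v$ and $x_0$, hence on $a$. Since $\ell(a')=0$, we get $a'\notin\R a$.
\end{proof}

\begin{theorem}\label{Clow}
There is a constant $c>0$ with the following property. For every large integer $\kappa$, let
\[
\G=\langle(0,1),\ (9,0),\ (93,\kappa),\ (373,4\kappa)\rangle\subset\Z^2 .
\]
Then there is an injective weight $w\geq0$ on $\G$ such that $|w(m)|\leq\|m\|^{-c\log_2\|m\|}$ for infinitely many $m\in\Z^2$, and the monomial valuation of weight $w$ is never uniformized.
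\end{theorem}
\begin{proof}
The generators, in the given order, are the vectors $a,b,g_2,g_1$ of a staircase of length $2$ and size $3\kappa$.

From a staircase of length $2$ and large size $n$, apply Proposition \ref{round}, and then apply Lemma \ref{pop} $j-2$ times. We obtain a staircase of length $2$ with the same vector $a'$. By (\ref{amp}), the coordinate $\kappa'$ of its member $g_2$ at $a'$ is at least $\exp(c_1\log^2n)$, for some $c_1>0$.

The formula for $b'$ in Lemma \ref{pop} shows that the new vector $b$ has norm at most $\kappa'n^{O(1)}$. The same bound holds for $g_2$, since $\nu(g_2)$ has only decreased, and for $g_1$, since $g_1-g_2$ is unchanged. So this staircase has size $3\kappa'>n$, and we can repeat the construction forever.

In any staircase, a form with $0<w(a)<w(b)$ is positive on the non-zero elements of the semigroup. By compactness some $w\neq0$ is non-negative on all the semigroups of our infinite sequence. In each round $g_2'\succeq\kappa'a'$ for the final cone. Hence
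\[
0\leq w(a')\leq\|w\|\,n^{O(1)}\exp(-c_1\log^2n),\qquad \|a'\|\leq n^{O(1)} .
\]
If $w$ were not injective on $\Z^2$, its values would be discrete. Then $w(a')=0$ in all late rounds, which is impossible because consecutive vectors $a'$ are independent. So $w$ defines a total order, and the vectors $a'$ give infinitely many solutions of the stated inequality.

By Lemma \ref{greedy}, our sequence is the sequence $\G_n$ of this order. It contains elements of arbitrarily small positive weight, so it is not stationary. Hence no $\G_n$ is regular.
\end{proof}

\begin{remark}
Theorems \ref{Cup} and \ref{Clow} show that $\log^2\|m\|$ is the exact order of $\log(1/|w(m)|)$ which guarantees uniformization on all toric surfaces. We have not determined the best constant. We do not know whether almost every slope is uniformized, and we do not claim that the bound of Theorem \ref{A} is optimal for $d\geq3$.
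\end{remark}

\end{document}
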